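\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lax hierarchies for $\mc W(\mf{gl}_N,f)$]
{Classical affine $\mc W$-algebras for $\mf{gl}_N$
and their Lax hierarchies: a short proof}
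\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Sole, Kac and Valeri proved that every classical affine $\mc W$-algebra
$\mc W(\mf{gl}_N,f)$ has a Lax operator of Adler type, and hence a
bi-Hamiltonian hierarchy of Lax equations. We give a short direct proof.
The Hamiltonian flow of any functional of the Lax operator is an explicit
infinitesimal gauge transformation, from which we read off the Adler identity,
the Lax equations and the Lenard-Magri recurrence, the last one on the whole
$\mc W$-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The Drinfeld-Sokolov reduction \cite{DS85} for the principal nilpotent element
of $\mf{gl}_N$ turns a first order matrix differential operator into a scalar
operator of order $N$. It carries the affine Poisson structure to that of
Adler \cite{Adl79}, Gelfand and Dickey, and it produces the $N$-th KdV
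hierarchy \cite{GD76}. This picture was extended to nilpotent elements with
partition $(p,\dots,p)$ in \cite{FHM93}, and with partition
$(p,\dots,p,1,\dots,1)$ in \cite{FM97}.

The case of an arbitrary nilpotent element $f\in\mf{gl}_N$ was settled by
De Sole, Kac and Valeri \cite{DSKV16c}, by means of the theory of Adler type
operators and generalized quasideterminants which they had built in
\cite{DSKV16b}. In the present paper we prove their theorem directly from the
definition of the $\mc W$-algebra, without that theory.

\subsection{The Lax operator}\label{sec:1.1}

The algebra $\mc W=\mc W(\mf{gl}_N,f)$ consists of the gauge invariant
differential polynomials in the entries of an operator
$A=\id_N\partial+f+\cdots$. It has a pencil of Poisson structures, depending on
a matrix $S$ of maximal degree in the Dynkin grading. Given a rank
factorization $S=IJ$, the Lax operator of \cite{DSKV16c} is the generalized
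quasideterminant
$$
L=(JA^{-1}I)^{-1}\,.
$$
The main theorem of \cite{DSKV16c} (Theorems 4.2, 4.3, 4.6, Corollary 4.5 and
Section 6 there) says that $L$ exists, that its coefficients are gauge
invariant, that it is of bi-Adler type, and that the residues of its fractional
powers define commuting bi-Hamiltonian Lax equations. All these statements, for
all $f$ and $S$, are contained in Theorem \ref{thm:main} below. The formula for
the Lax operator in terms of generators of $\mc W$ is recovered in
Section \ref{sec:4}.

Two additions come at no extra cost. First, the Lenard-Magri recurrence is
obtained, for $n\geq1$, on all of $\mc W$, while in \cite{DSKV16c} and
\cite[Cor.7.5]{DSKV18} it is stated on the subalgebra generated by the
coefficients of $L$. Second, integrability is asserted in
\cite[Sec.6]{DSKV16c} under the proviso that the Hamiltonians span an
infinite-dimensional space. We check this proviso for every $f\neq0$ and one
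choice of $S$.

\subsection{Idea of the proof}\label{sec:1.2}

We keep track not only of $L$, but also of the rectangular operators
$\Phi=A^{-1}IL$ and $\Psi=LJA^{-1}$. For any variation $\delta A$ they satisfy
\begin{equation}\label{eq:intro}
A\Phi=IL\,,\quad \Psi A=LJ\,,\quad J\Phi=\Psi I=\id\,,\quad
\delta L=\Psi\,\delta A\,\Phi\,.
\end{equation}
By the last identity, a functional with gradient $P$ with respect to $L$ has
gradient $X=\Res(\Phi P\Psi)$ with respect to $A$. Its Hamiltonian flow is
therefore $\delta A=[A,X]$. Since $A$ is monic of order one,
$$
[A,X]=A(\Phi PL)_+J-I(LP\Psi)_+A\,.
$$
Multiplying by $\Psi$ on the left and by $\Phi$ on the right gives Adler's
formula $\delta L=L(PL)_+-(LP)_+L$. If $P$ commutes with $L$, this is a Lax
equation, and the Lenard-Magri recurrence is the residue of the identity
$[A,\Phi P\Psi]=[S,\Phi PL\Psi]$.

\subsection{Relation to earlier work}\label{sec:1.3}

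The shortest earlier proof known to us is that of \cite{DSKV16c}, with its
Appendix A in place of the long computation proving Theorem 4.3 there. It starts
from the Adler identity for the unreduced first order operator and carries it
through two inversions, using the calculus of $\lambda$-brackets of symbols of
\cite[Sec.2--4]{DSKV16b}. It then obtains the hierarchy from
\cite[Thms.5.1, 6.4]{DSKV16b}. The same plan is followed for the classical Lie
algebras in \cite{DSKV18}. Here all of this is replaced by
Proposition \ref{prop:key}, and the hierarchy no longer depends on the Adler
identity. The existence of $L$ is proved in \cite{DSKV16c} by computing the
subleading coefficient of $JA^{-1}I$ and applying a series of lemmas on generic
matrices. We use the same coefficient, but only evaluate it at a constant
matrix. A different proof of integrability, by the Drinfeld-Sokolov method and
for almost all nilpotent elements of simple Lie algebras, is given in
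\cite{DSJKV21}; it does not concern the operator $L$.

Several ingredients are not new. The proof of gauge invariance in
Section \ref{sec:3.2} is in substance that of \cite[App.A]{DSKV16c}; see also
\cite{DSKV18} and \cite[Sec.4]{FM97}. The description of Hamiltonian flows by
gauge transformations is due to \cite{DS85}. The identities \eqref{eq:intro}
are standard for Schur complements, see \cite{SZ07}. Finally, for a companion
matrix, Adler's formula has been derived from $\delta A=[A,X]$ by solving
recursively for the entries of $X$ \cite{DS85,Dic03}, and the same was done for
the constrained KP hierarchy in \cite{HST98}. The formula $X=\Res(\Phi P\Psi)$
replaces these recursions, for every $f$ and without fixing a gauge.

\section{Classical affine \texorpdfstring{$\mc W$}{W}-algebras
and gauge transformations}\label{sec:2}

The base field $\mb F$ has characteristic $0$. The general facts stated in
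Sections \ref{sec:2.1} and \ref{sec:2.2} are the only results quoted in the
proof of Theorem \ref{thm:main}.

\subsection{Poisson vertex algebras and pseudodifferential operators}
\label{sec:2.1}

We use $\lambda$-brackets and Poisson vertex algebras (PVA) as in
\cite{BDSK09}. For a differential algebra $\mc A$ with a $\lambda$-bracket, let
$\tint:\mc A\to\mc A/\partial\mc A$ be the quotient map and let
$\{\tint h,v\}=\{h_\lambda v\}|_{\lambda=0}$. This is a derivation in $v$
commuting with $\partial$. If $\mc A$ is a PVA, it is an action on $\mc A$ of
the Lie algebra $\mc A/\partial\mc A$, whose bracket is
$\{\tint h,\tint v\}=\tint\{\tint h,v\}$. A $\lambda$-bracket on a domain extends
uniquely to the field of fractions, and the PVA axioms persist. On the
differential polynomials, or differential rational functions, in variables
$u_i$, the Master Formula \cite{BDSK09} gives
\begin{equation}\label{eq:master}
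\{\tint h,v\}=\sum_i\{{u_i}_\partial v\}_\to\frac{\delta h}{\delta u_i}\,,
\end{equation}
where $\lambda$ has been replaced by $\partial$ acting to the right.

For a matrix pseudodifferential operator $Y=\sum_nY_n\partial^n$ we write
$Y(z)=\sum_nY_nz^n$, $Y_+=\sum_{n\geq0}Y_n\partial^n$, $\Res Y=Y_{-1}$ and
$\Tr Y=\tint\tr\Res Y$. We have $\Tr(YY')=\Tr(Y'Y)$ \cite{Adl79}. An operator
with invertible leading coefficient is invertible, and a monic operator of order
$K\geq1$ has a unique monic $K$-th root, over the same differential algebra.
Derivations and homomorphisms are applied to operators coefficientwise.

A square matrix operator $\Lambda$ is of \emph{Adler type} \cite{DSKV16b} if,
for all $i,j,k,\ell$,
\begin{equation}\label{eq:adler}
\begin{split}
\{\Lambda_{ij}(z)_\lambda\Lambda_{k\ell}(w)\}
&=\Lambda_{kj}(w+\lambda+\partial)\,\iota_z(z-w-\lambda-\partial)^{-1}
(\Lambda_{i\ell})^*(\lambda-z)\\
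&\quad-\Lambda_{kj}(z)\,\iota_z(z-w-\lambda-\partial)^{-1}\Lambda_{i\ell}(w)\,.
\end{split}
\end{equation}
Here $*$ is the formal adjoint and $\iota_z$ is the expansion for large $z$.

\subsection{Definition of the \texorpdfstring{$\mc W$}{W}-algebra}
\label{sec:2.2}

Let $p_1\geq\dots\geq p_r>0$ be a partition of $N$ with $d:=p_1-1\geq1$, and let
$r_1$ be the number of parts equal to $p_1$. Let $V$ have basis $e_{ih}$
($1\leq i\leq r$, $1\leq h\leq p_i$), and define $f\in\mf g=\End V$ by
$fe_{ih}=e_{i,h+1}$, where $e_{i,p_i+1}=0$. Giving $e_{ih}$ the degree
$\frac12(p_i+1)-h$, we get $V=\bigoplus_{|k|\leq d/2}V_k$. The Dynkin grading is
$\mf g=\bigoplus_{|j|\leq d}\mf g_j$, where $\mf g_j$ raises degrees by
$j\in\frac12\mb Z$. Fix $0\neq S\in\mf g_d$. For a subspace
$\mf a\subset\mf g$ we write $\mf a(\mc A)=\mc A\otimes\mf a$.

Let $\mc V(\mf a)$ be the algebra of differential polynomials in variables
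$q_a$, depending linearly on $a\in\mf a$. The algebra $\mc V(\mf g)$ has the
pencil of PVA $\lambda$-brackets
$$
\{{q_a}_\lambda q_b\}^{\mathrm{aff}}_\epsilon
=q_{[a,b]}+\tr(ab)\lambda+\epsilon\tr(S[a,b])\,,\qquad\epsilon\in\mb F\,.
$$
Put $\mc V=\mc V(\mf g_{\leq\frac12})$. Choose bases $\{a_i\}$ of
$\mf g_{\leq\frac12}$ and $\{a^i\}$ of $\mf g_{\geq-\frac12}$, dual for the
trace form, and let
$$
M=f+\sum_iq_{a_i}a^i\,,\qquad A=\id_N\partial+M\,,\qquad
A_\epsilon=A+\epsilon S\,.
$$
Let $\rho:\mc V(\mf g)\to\mc V$ be the differential algebra homomorphism given
by $\rho(q_a)=\tr(aM)$; thus $M$ is the matrix $\rho(Q)$ of \cite{DSKV16c}. The
\emph{classical affine $\mc W$-algebra} is
$$
\mc W=\big\{v\in\mc V\,\big|\,\rho\{{q_a}_\lambda v\}^{\mathrm{aff}}_\epsilon=0
\text{ for all }a\in\mf g_{\geq\frac12}\big\}\,.
$$
It does not depend on $\epsilon$, because $[S,\mf g_{\geq\frac12}]=0$. The
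$\lambda$-brackets
$\{u_\lambda v\}_\epsilon:=\rho\{u_\lambda v\}^{\mathrm{aff}}_\epsilon$ on
$\mc V$ restrict to PVA $\lambda$-brackets on $\mc W$ \cite[Sec.3]{DSKV13}, and
these extend to the field of fractions $\mc K$ of $\mc W$. The subscripts $0$
and $1$ on a bracket always refer to the coefficients in
$\{\cdot\,_\lambda\,\cdot\}_\epsilon
=\{\cdot\,_\lambda\,\cdot\}_0+\epsilon\{\cdot\,_\lambda\,\cdot\}_1$.

\subsection{Hamiltonian flows as gauge transformations}\label{sec:2.3}

Adjoin to $\mc V$ infinitely many new differential indeterminates, called
\emph{test functions}, and let $\mc R\supset\mc K$ be the field of fractions of
the resulting algebra. Extend $\{\cdot\,_\lambda\,\cdot\}_\epsilon$ to $\mc R$
by letting all brackets with test functions be zero. If $g\in\mc R$ does not
involve the test function $\phi$ and $\tint g\phi=0$, then
$g=\frac{\delta}{\delta\phi}(g\phi)=0$.

For $Z\in\mf g(\mc R)$, let $D_Z$ be the derivation of $\mc R$ which commutes
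with $\partial$, kills the test functions, and maps $q_a$ to $\tr(aZ)$ for
$a\in\mf g_{\leq\frac12}$. It is $\mb F$-linear in $Z$, and
\begin{equation}\label{eq:DA}
D_ZA=Z\quad\text{ if }Z\in\mf g_{\geq-\frac12}(\mc R)\,.
\end{equation}

\begin{lemma}\label{lem:gauge}
\begin{enumerate}[(a)]
\item
An element $v\in\mc V$ lies in $\mc W$ if and only if $D_{[A,X]}v=0$ for all
$X\in\mf g_{\geq\frac12}(\mc R)$.
\item
Suppose that $h\in\mc R$ and $X\in\mf g(\mc R)$ satisfy
$\tint D_Zh=\tint\tr(XZ)$ for all $Z\in\mf g_{\geq-\frac12}(\mc R)$. Then
$\{\tint h,v\}_\epsilon=D_{[A_\epsilon,X]}v$ for all $v\in\mc K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\mf g$, $g\in\mc R$ and $v\in\mc V$ we have
\begin{equation}\label{eq:gauge}
\big(\rho\{{q_a}_\partial v\}^{\mathrm{aff}}_\epsilon\big)_\to g
=D_{[A_\epsilon,ga]}v\,.
\end{equation}
Indeed, both sides are derivations in $v$ commuting with $\partial$, and for
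$v=q_b$ both equal $g\tr((M+\epsilon S)[a,b])+g'\tr(ab)$. Since $g$ may be a
test function, (a) follows.

Let $\nabla h=\sum_i\frac{\delta h}{\delta q_{a_i}}a_i$. By \eqref{eq:master}
and \eqref{eq:gauge}, the derivations $\{\tint h,\cdot\}_\epsilon$ and
$D_{[A_\epsilon,\nabla h]}$ agree on $\mc V$, hence on $\mc K$. Integration by
parts gives $\tint D_Zh=\tint\tr(Z\nabla h)$. Take $Z=\phi b$, with
$b\in\mf g_{\geq-\frac12}$ and $\phi$ a test function occurring in neither $h$
nor $X$. We get $\tr((X-\nabla h)b)=0$ for all such $b$, that is,
$X-\nabla h\in\mf g_{\geq1}(\mc R)$. So
$D_{[A_\epsilon,X-\nabla h]}=D_{[A,X-\nabla h]}$ kills $\mc K$ by (a), which
proves (b).
\end{proof}

\section{The Lax operator and its bi-Hamiltonian hierarchy}\label{sec:3}

\subsection{Setup and statement}\label{sec:3.1}

Let $I_1:\mb F^{r_1}\to V$ send the $i$-th basis vector to $e_{i1}$, and let
$J_1:V\to\mb F^{r_1}$ take the coordinates along $e_{ip_1}$, $i\leq r_1$. Then
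$J_1f^dI_1=\id_{r_1}$, and $S=I_1\bar SJ_1$ for a unique $r_1\times r_1$ matrix
$\bar S$. Fix a factorization
\begin{equation}\label{eq:factor}
S=I\sigma J\,,\qquad I=I_1\bar I\,,\qquad J=\bar JJ_1\,,
\end{equation}
where $\bar I\in\Mat_{r_1\times m}\mb F$ and $\bar J\in\Mat_{m\times r_1}\mb F$
have rank $m$, and $\sigma\in\Mat_{m\times m}\mb F$. This covers both operators
of \cite{DSKV16c}: the choice $(I,\sigma,J)=(I_1,\bar S,J_1)$ gives the operator
called $L_1(\partial)$ there, and a rank factorization $S=IJ$, with
$\sigma=\id_m$, gives the one called $L(\partial)$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item
The operator $T=JA^{-1}I$ has coefficients with entries in $\mc W$, and it has
an inverse $L\in\Mat_{m\times m}\mc K((\partial^{-1}))$. If $\bar J\bar I$ is
invertible, in particular if $I=I_1$ and $J=J_1$, then
$L=(-1)^d(\bar J\bar I)^{-1}\partial^{p_1}+\cdots$ lies in
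$\Mat_{m\times m}\mc W((\partial^{-1}))$.
\item
For every $\epsilon\in\mb F$, the operator $L_\epsilon=L+\epsilon\sigma$ is of
Adler type for $\{\cdot\,_\lambda\,\cdot\}_\epsilon$.
\item
Let $\sigma=\id_m$. For $B\in\Mat_{m\times m}\mc K((\partial^{-1}))$ with
$B^K=L$, $K\geq1$, put $h_{0,B}=0$ and $h_{n,B}=-\frac Kn\tr\Res B^n$ for
$n\geq1$. The functionals $\tint h_{n,B}$, for all $n$ and all roots $B$, are in
involution for both brackets, so their flows commute. Moreover,
\begin{align}
\{\tint h_{n,B},L\}_0&=\{\tint h_{n+K,B},L\}_1=[(B^n)_+,L]
&&(n\geq0)\,,\label{eq:lax}\\
\{\tint h_{n,B},v\}_0&=\{\tint h_{n+K,B},v\}_1
&&(n\geq1,\ v\in\mc K)\,.\label{eq:LM}
\end{align}
\item
Let $I=I_1$, $J=(-1)^dJ_1$, $S=IJ$, and let $B$ be the monic $p_1$-th root of
$L$. The functionals $\tint h_{n,B}\in\mc W/\partial\mc W$ with $p_1\nmid n$ are
linearly independent. Hence $\mc W$ carries an integrable bi-Hamiltonian
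hierarchy of Lax equations.
\end{enumerate}
\end{theorem}

The image of $I$ lies in the top component $V_{d/2}$, and $J$ kills all
components except the bottom one $V_{-d/2}$. Therefore, for matrices
$\alpha,\beta$ of the appropriate sizes,
\begin{equation}\label{eq:extreme}
\mf g_{\geq\frac12}I=0\,,\qquad J\mf g_{\geq\frac12}=0\,,\qquad
I\alpha+\beta J\ \text{ has only components of degree }\geq0\,.
\end{equation}

\subsection{\texorpdfstring{$L$}{L} exists and is gauge invariant}
\label{sec:3.2}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $X\in\mf g_{\geq\frac12}(\mc R)$, then
$[A,X]\in\mf g_{\geq-\frac12}(\mc R)$. By \eqref{eq:DA} and \eqref{eq:extreme},
$$
D_{[A,X]}T=-JA^{-1}[A,X]A^{-1}I=JA^{-1}XI-JXA^{-1}I=0\,.
$$
By Lemma \ref{lem:gauge}(a), the coefficients of $T$ have entries in $\mc W$.

Expand $A^{-1}=\sum_{\ell\geq0}(-\partial^{-1}\circ M)^\ell\partial^{-1}$. Only
the component of degree $-d$ contributes to $T$. Since $f$ has degree $-1$ and
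$M-f$ has degrees $\geq-\frac12$, the terms with $\ell<d$ contribute nothing,
and the term $\ell=d$ contributes only through $f^d$. Hence
$$
(-1)^dT=C\partial^{-p_1}+\Gamma\partial^{-p_1-1}+\cdots\,,
\qquad C=\bar J\bar I\,,\quad\Gamma\in\Mat_{m\times m}\mc W\,.
$$
This proves (a) when $C$ is invertible. In general, let $\Pi$ be a constant
projector onto $\ker C$. The operator $\id-\Pi+\Pi\partial$ has inverse
$\id-\Pi+\Pi\partial^{-1}$, and
$$
(-1)^dT\circ(\id-\Pi+\Pi\partial)=(C+\Gamma\Pi)\partial^{-p_1}+\cdots\,.
$$
So it suffices to show that $\det(C+\Gamma\Pi)\neq0$.

For $G\in\Mat_{r_1\times r_1}\mb F$, let $\tilde G\in\mf g_0$ act as $G$ on
$V_{d/2}=I_1\mb F^{r_1}$ and as $0$ on the other $V_k$. Let
$\ev_G:\mc V\to\mb F$ be the homomorphism which kills $\partial\mc V$ and sends
$M$ to $f+\tilde G$. Solving $(\partial+f+\tilde G)y=I_1$ from the top degree
down gives $y=\sum_{k=0}^d(-\partial)^{-k}f^kI_1(\partial+G)^{-1}$, so that
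\begin{equation}\label{eq:ev}
\ev_G(T)=(-\partial)^{-d}\bar J(\partial+G)^{-1}\bar I\,.
\end{equation}
Thus $\ev_G(\Gamma)=-\bar JG\bar I$, which can be any $m\times m$ matrix,
because $\bar I$ and $\bar J$ have rank $m$. Choose it to map $\ker C$
isomorphically onto a complement of $\im C$. Then $\ev_G(C+\Gamma\Pi)$ is
invertible, as required.
\end{proof}

\subsection{The flow of a functional of \texorpdfstring{$L$}{L}}\label{sec:3.3}

Let $\Phi=A^{-1}IL$ and $\Psi=LJA^{-1}$. From $L=T^{-1}$ and $S=I\sigma J$ we
get, for every $\epsilon$,
\begin{equation}\label{eq:PhiPsi}
J\Phi=\Psi I=\id_m\,,\qquad A_\epsilon\Phi=IL_\epsilon\,,\qquad
\Psi A_\epsilon=L_\epsilon J\,.
\end{equation}
Differentiating $L=(JA^{-1}I)^{-1}$ and using \eqref{eq:DA}, we also get
\begin{equation}\label{eq:DL}
D_ZL=\Psi Z\Phi\quad\text{ for }Z\in\mf g_{\geq-\frac12}(\mc R)\,.
\end{equation}
We call $P\in\Mat_{m\times m}\mc R((\partial^{-1}))$ an \emph{$L$-gradient} of
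$h\in\mc R$ if $\tint D_Zh=\Tr(P\,D_ZL)$ for all such $Z$.

\begin{proposition}\label{prop:key}
Let $P$ be an $L$-gradient of $h$, and let $X_P=\Res(\Phi P\Psi)$. Then
\begin{align}
\{\tint h,v\}_\epsilon&=D_{[A_\epsilon,X_P]}v\quad\text{ for all }v\in\mc K\,,
\label{eq:key1}\\
\{\tint h,L\}_\epsilon&=L_\epsilon(PL_\epsilon)_+-(L_\epsilon P)_+L_\epsilon\,.
\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:DL}, $\tint D_Zh=\Tr(P\Psi Z\Phi)=\tint\tr(X_PZ)$, so
\eqref{eq:key1} follows from Lemma \ref{lem:gauge}(b).

Since $A_\epsilon$ is monic of order one, every $N\times N$ operator $Y$
satisfies $(YA_\epsilon)_+=Y_+A_\epsilon+\Res Y$ and
$(A_\epsilon Y)_+=A_\epsilon Y_++\Res Y$. Hence
$$
[A_\epsilon,\Res Y]=A_\epsilon(YA_\epsilon)_+-(A_\epsilon Y)_+A_\epsilon\,.
$$
For $Y=\Phi P\Psi$ this reads, by \eqref{eq:PhiPsi},
$$
Z:=[A_\epsilon,X_P]
=A_\epsilon(\Phi PL_\epsilon)_+J-I(L_\epsilon P\Psi)_+A_\epsilon\,.
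$$
By \eqref{eq:extreme}, $Z\in\mf g_{\geq0}(\mc R)$, so \eqref{eq:DL} applies.
Using \eqref{eq:key1} and then \eqref{eq:PhiPsi}, we find
$$
\{\tint h,L\}_\epsilon=\Psi Z\Phi
=L_\epsilon J(\Phi PL_\epsilon)_+-(L_\epsilon P\Psi)_+IL_\epsilon\,.
$$
The constant matrices $J$ and $I$ can be moved inside $(\,\cdot\,)_+$, and
$J\Phi=\Psi I=\id_m$ gives \eqref{eq:key2}.
\end{proof}

\subsection{\texorpdfstring{$L_\epsilon$}{L} is of Adler type}\label{sec:3.4}

The identity \eqref{eq:adler} is Adler's formula \eqref{eq:key2} written for
generating series. We include the translation for completeness.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Write $\Lambda=L_\epsilon$ and $\delta_z=\sum_{n\in\mb Z}z^n\partial^{-n-1}$.
All identities below are meant coefficientwise in $z$. We have
$\Res\delta_z=1$, $(\delta_z)_+=\iota_z(z-\partial)^{-1}$ and
$\partial\circ\delta_z=\delta_z\circ\partial=z\delta_z$. Writing a scalar
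operator $a$ with its coefficients on the left, respectively on the right, we
get
$$
a\circ\delta_z=a(z)\delta_z\,,\qquad\delta_z\circ a=\delta_z\circ a^*(-z)\,.
$$
Let $\phi$ be a test function and $P=\delta_z\circ\phi E_{ji}$. Then
$\tr\Res(\Lambda P)=\phi\Lambda_{ij}(z)$ and $D_ZP=0$, so $P$ is an $L$-gradient
of $\phi\Lambda_{ij}(z)$. The $(k,\ell)$ entry of the right hand side of
\eqref{eq:key2} is the operator
$$
\Lambda_{kj}\circ\iota_z(z-\partial)^{-1}\circ(\phi\Lambda_{i\ell})^*(-z)
-\Lambda_{kj}(z)\,\iota_z(z-\partial)^{-1}\circ\phi\Lambda_{i\ell}\,.
$$
Take symbols in the variable $w$, and use the Leibniz rule on the left hand
side of \eqref{eq:key2}:
\begin{align*}
\big(\{\Lambda_{ij}(z)_\partial\Lambda_{k\ell}(w)\}_\epsilon\big)_\to\phi
&=\Lambda_{kj}(w+\partial)\,\iota_z(z-w-\partial)^{-1}
\big((\Lambda_{i\ell})^*(\partial-z)\phi\big)\\
&\quad-\Lambda_{kj}(z)\,\iota_z(z-w-\partial)^{-1}
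\big(\phi\Lambda_{i\ell}(w)\big)\,.
\end{align*}
Both sides are $\mc K$-linear in the indeterminates $\phi^{(n)}$. Replacing
$\phi^{(n)}$ by $\lambda^n$ gives \eqref{eq:adler}.
\end{proof}

\subsection{The hierarchy}\label{sec:3.5}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The root $B$ is invertible, with $B^{-1}=B^{K-1}T$. Let $n\geq1$. For any
derivation $D$ commuting with $\partial$, cyclicity of the trace gives
\begin{equation}\label{eq:grad}
\tint Dh_{n,B}=-K\Tr(B^{n-1}DB)=-\Tr(B^{n-K}DL)\,.
\end{equation}
Thus $P=-B^{n-K}$ is an $L$-gradient of $h_{n,B}$. It commutes with
$L_\epsilon=L+\epsilon\id_m$, so \eqref{eq:key2} becomes
$$
\{\tint h_{n,B},L\}_\epsilon=[R,L]\,,\qquad R=(B^n+\epsilon B^{n-K})_+\,.
$$
Comparing powers of $\epsilon$ gives \eqref{eq:lax}; for $n=0$ all three of its
terms vanish.

Next, let $\tilde B^{\tilde K}=L$ be any root, and apply \eqref{eq:grad} to
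$h_{\tilde n,\tilde B}$ and $D=\{\tint h_{n,B},\cdot\}_\epsilon$:
$$
\{\tint h_{n,B},\tint h_{\tilde n,\tilde B}\}_\epsilon
=-\Tr\big(\tilde B^{\tilde n-\tilde K}[R,L]\big)
=-\Tr\big([L,\tilde B^{\tilde n-\tilde K}]R\big)=0\,.
$$
This computation takes place in $\mc K/\partial\mc K$, and in
$\mc W/\partial\mc W$ if $B$ and $\tilde B$ are defined over $\mc W$.

Finally, $PL=LP$ is an $L$-gradient of $h_{n+K,B}$. Since $S=IJ$,
\eqref{eq:PhiPsi} gives
$$
[A,\Phi P\Psi]=ILP\Psi-\Phi PLJ=[S,\Phi PL\Psi]\,.
$$
Taking residues commutes with $[\partial,\cdot\,]$ and with left and right
multiplication by matrices of functions. Hence $[A,X_P]=[S,X_{PL}]$. By
\eqref{eq:key1}, the two sides of \eqref{eq:LM} are $D_{[A,X_P]}v$ and
$D_{[S,X_{PL}]}v$, so they are equal.
\end{proof}

The proof also shows that the $n$-th flow acts on all of $\mc W$ as $D_Z$, with
$Z=\Res(\Phi B^nJ-IB^n\Psi)$. Evolution equations for a set of generators of
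$\mc W$ were obtained earlier in \cite[Thm.12.1]{CDSKVvdL20}.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
By (a), $L$ is monic of order $p_1$ and is defined over $\mc W$, so $B$ is
defined over $\mc W$ as well. Take $G=t\id_{r_1}$, $t\in\mb F$, in
\eqref{eq:ev}. Then $\ev_G(L)=\partial^{p_1}(1+t\partial^{-1})\id_{r_1}$, hence
$\ev_G(B^n)=\partial^n(1+t\partial^{-1})^{n/p_1}\id_{r_1}$ and
$$
\ev_G(h_{n,B})=-\frac{p_1r_1}{n}\binom{n/p_1}{n+1}t^{n+1}\,.
$$
For $p_1\nmid n$ these are non-zero monomials in $t$ of distinct degrees. As
$\ev_G$ kills $\partial\mc W$, the claim follows.
\end{proof}

\section{Explicit form of \texorpdfstring{$L$}{L}}\label{sec:4}

In this section $I=I_1$ and $J=J_1$, so $L$ is the operator $L_1(\partial)$ of
\cite{DSKV16c}. For any other factorization \eqref{eq:factor} the Lax operator
is $(\bar JL^{-1}\bar I)^{-1}$.

To name generators of $\mc W$ we need the general structure theorem
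(\cite[Thm.3.14]{DSKV13}, \cite[Cor.4.1]{DSKV16a}; see
\cite[Sec.3.2]{DSKV18} for this formulation), which was not used above. Let $U$
be a graded complement to $[f,\mf g]$ in $\mf g$, and let
$\pi:\mc V\to\mc V(\mf g^f)$ be induced by the projection of
$\mf g_{\leq\frac12}$ onto the centralizer $\mf g^f$ along
$U^\perp\cap\mf g_{\leq\frac12}$. The theorem says that $\pi$ restricts to an
isomorphism $\mc W\to\mc V(\mf g^f)$. Thus
$\theta=(\pi|_{\mc W})^{-1}\circ\pi:\mc V\to\mc W$ is the identity on $\mc W$.

Following \cite{DSKV16c}, let $U$ be spanned by the elementary matrices
$E_{(j1),(i,p_i-k)}$ with $1\leq i,j\leq r$ and $0\leq k<\min\{p_i,p_j\}$. To
see that it is a complement, note that $y\in\mf g^f$ is determined by the
vectors $ye_{j1}\in\ker f^{p_j}$, which can be chosen freely. Their coordinates
are exactly the numbers $\tr(yE_{(j1),(i,p_i-k)})$. So the trace pairing between
$U$ and $\mf g^f=[f,\mf g]^\perp$ is perfect, and $\mf g=U\oplus[f,\mf g]$. Let
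$\{f_{ij;k}\}$ be the dual basis of $\mf g^f$. The elements
$w_{ij;k}=\theta(q_{f_{ij;k}})$ freely generate $\mc W$, and
$$
\theta(M)=f+\sum_{i,j,k}w_{ij;k}E_{(j1),(i,p_i-k)}\,.
$$

\begin{theorem}[{\cite[Thm.5.6]{DSKV16c}}]\label{thm:explicit}
Let $H$ be the $r\times r$ matrix with entries
$$
H_{ji}=-\delta_{ij}(-\partial)^{p_j}
+\sum_{k=0}^{\min\{p_i,p_j\}-1}w_{ij;k}(-\partial)^k\,,
$$
and write $H=\left(\begin{smallmatrix}H_1&H_2\\H_3&H_4\end{smallmatrix}\right)$
with $H_1$ of size $r_1\times r_1$. Then $L=H_1-H_2H_4^{-1}H_3$.
\end{theorem}

\begin{proof}
Since $\theta(L)=L$, \eqref{eq:PhiPsi} gives $\theta(A)\theta(\Phi)=I_1L$ and
$J_1\theta(\Phi)=\id_{r_1}$. Let $y_{jh}$ be the rows of $\theta(\Phi)$. For
$h\geq2$, row $(jh)$ of the first equation is
$\partial\circ y_{jh}+y_{j,h-1}=0$, so
$y_{j,p_j-k}=(-\partial)^k\circ y_{jp_j}$. Row $(j1)$ of
$\theta(A)\theta(\Phi)$ is then $\sum_iH_{ji}\circ y_{ip_i}$. By the second
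equation, the rows $y_{ip_i}$ with $i\leq r_1$ form the identity matrix. If
$\Theta$ is the matrix formed by those with $i>r_1$, we obtain
$$
H_1+H_2\Theta=L\,,\qquad H_3+H_4\Theta=0\,.
$$
The operator $H_4$ is invertible, since
$H_4\circ\diag((-\partial)^{-p_i})_{i>r_1}$ equals $-\id$ plus terms of negative
order. Eliminating $\Theta$ completes the proof.
\end{proof}

\section{Example}\label{sec:5}

Let $N=2$, $f=E_{21}$ and $S=E_{12}$, and write $q_{ij}$ for $q_{E_{ij}}$. Then
$$
A=\begin{pmatrix}\partial+q_{11}&q_{21}\\1&\partial+q_{22}\end{pmatrix},\qquad
\Phi=\begin{pmatrix}-\partial-q_{22}\\1\end{pmatrix},\qquad
\Psi=\begin{pmatrix}1&-\partial-q_{11}\end{pmatrix},
$$
and
$L=q_{21}-(\partial+q_{11})\circ(\partial+q_{22})=-\partial^2-w_1\partial+w_0$,
where $w_1=q_{11}+q_{22}$. For a test function $\phi$, the element $h=\phi w_1$
has $L$-gradient $P=-\partial^{-2}\circ\phi$, and
$$
X_P=\phi\id_2+(\phi'-w_1\phi)E_{12}\,.
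$$
This differs from $\nabla h=\phi\id_2$ by an element of $\mf g_1(\mc R)$, as in
the proof of Lemma \ref{lem:gauge}. Since $(PL)_+=(LP)_+=\phi$, formula
\eqref{eq:key2} gives
$\{\tint h,L\}_0=[L,\phi]=-2\phi'\partial-\phi''-w_1\phi'$. In other words,
$$
\{{w_1}_\lambda w_1\}_0=2\lambda\,,\qquad
\{{w_1}_\lambda w_0\}_0=-w_1\lambda-\lambda^2\,,
$$
in agreement with \cite[Sec.7.3]{DSKV16c}.

\end{document}
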